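# Tight Bounds for Distributed Monitoring of Election Winners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voters arrive one at a time at $k$ sites. At any moment, a center must be able to name a candidate who could win if an $\epsilon$-fraction of further voters were added. Filtser and Talmon bounded the communication this requires under nine voting rules. For Plurality with $m$ candidates their bounds differ by a factor of $\log k\cdot\log m$, and for other rules the gaps are larger. We determine the optimal number of messages, up to a constant factor, for all nine rules and every number of sites. For $n$ voters it is
$$\Theta\left(\frac{k\log n}{\log\left(1+\epsilon\sqrt{k/d}\right)}\right),$$
where $d=1$ for Plurality and Plurality with run-off, $d=\min\{k,\log 2t\}$ for $t$-Approval, and $d=\min\{k,\log m\}$ for Approval, Borda, Bucklin, Condorcet, Copeland and Cup. The same bound holds in words, apart from an additive term independent of $n$. For Plurality this term is absorbed once $\log n\ge\log^{3/2}\min\{m,1/\epsilon\}$. For five further rules we determine it up to powers of $\log m$, provided $k$ is at least a constant times $\log m$.

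## 1 Introduction

Consider a service whose regional servers collect ratings from users, or an electoral commission that follows the returns of its polling stations. Headquarters would like to know who is ahead at every moment, without receiving every ballot.

Filtser and Talmon [FT] model this with $k$ sites, each of which sees part of a stream of $n$ voters and communicates with a center. The center has to maintain an *$\epsilon$-winner*, that is, a candidate who can be made a winner by adding at most $\epsilon n$ voters. Communication is measured in words of $\log n$ bits. Their main result concerns Plurality with $m$ candidates:
$$O\big((\epsilon^{-1}\sqrt k+k)\log n\log m\big)\ \text{ words suffice, and }\ \Omega\big((\epsilon^{-1}\sqrt k+k)\log n/\log k\big)\ \text{ are necessary.}$$
They also give protocols for eight other rules. Their only randomized lower bound for those rules is the one inherited from two-candidate Plurality.

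We give matching bounds. Throughout, $\epsilon\le10^{-4}$, $2\le m\le n$ and $n\ge(k/\epsilon)^C$, where $C$ is a sufficiently large absolute constant. Logarithms are to base 2, and $\tilde O$ hides powers of $\log m$ only. Put
$$\Phi(d)=\frac{k}{\log(1+\epsilon\sqrt{k/d})},\qquad \Psi=\min\{\epsilon^{-1}\sqrt k,\ \epsilon^{-2}\}.$$

**Theorem 1.** *Every protocol for Plurality uses $\Omega(\Phi(1)\log n)$ messages. There is a protocol that uses $O(\Phi(1)\log n)$ messages and*
$$O\Big(\Phi(1)\big(\log n+\log^{3/2}\min\{m,1/\epsilon\}\big)\Big)$$
*words. In particular, the complexity is $\Theta(\Phi(1)\log n)$ words whenever $\log n\ge\log^{3/2}\min\{m,1/\epsilon\}$.*

The other rules are described by two parameters, $\lambda$ and $W$.

| Rule | $\lambda$ | $W$ |
|---|---|---|
| $t$-Approval | $\log 2t$ | $t\Psi$ |
| Approval, Borda, Bucklin | $\log m$ | $m\Psi$ |
| Copeland, Cup, Condorcet | $\log m$ | $m\min\{\epsilon^{-1}\sqrt{km},\ \epsilon^{-2}\}$ |
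| Plurality with run-off | $1$ | $m\min\{\epsilon^{-1}\sqrt{km},\ \epsilon^{-2}\}$ |

**Theorem 2.** *For each rule in the table, let $d=\min\{k,\lambda\}$. The optimal number of messages is $\Theta(\Phi(d)\log n)$. It is attained by a protocol that uses $O(\Phi(d)\log n)+\tilde O(W)$ words.*

**Theorem 3.** *If $k\ge C\log m$, then every protocol for $t$-Approval, Approval, Borda, Bucklin or Copeland uses $\Omega\big(\Phi(d)\log n+W/\sqrt{\log m}\big)$ words.*

The coefficient $\Phi(d)$ has three regimes. Up to constants, it equals

- $k/\epsilon$ for $k\le\lambda$;
- $\sqrt{k\lambda}/\epsilon$ for $\lambda\le k\le\lambda/\epsilon^2$;
- $k/\log(2k\epsilon^2/\lambda)$ for $k\ge\lambda/\epsilon^2$.

In the middle regime, the counting protocols of [FT] have a coefficient of at least $(\sqrt k/\epsilon)\log m$ times $t$, $m$ or $m^2$, depending on the rule. Their checkpoint protocols have a coefficient of at least $k/\epsilon$. Theorem 3 also shows that the additive term for Copeland grows like $m^{3/2}$ when $\epsilon$ is small.

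As a by-product we obtain the lower bound $\Omega(\Phi(1)\log n)$ for approximately counting the items of a distributed stream. This sharpens the known bounds when $k$ is slightly above $\epsilon^{-2}$ (Remark 1).

### 1.1 Related Work

**Monitoring elections.** The problem, the list of rules and the notion of approximation are from [FT]. We also adapt their ways of turning approximate scores into $\epsilon$-winners, and their dyadic decomposition for Bucklin. They report a 2019 follow-up that improves their checkpoint protocols by a factor of $1+\log k/\log(n/k)$, which is a constant in our range of $n$. Sampling for winner prediction in centralized elections was studied by Bhattacharyya and Dey [BD15].

**Continuous distributed monitoring.** Huang, Yi and Zhang [HYZ12] showed that tracking a count takes $\Theta(\epsilon^{-1}\sqrt k\log n)$ messages for $k\le\epsilon^{-2}$, and that any one frequency can be tracked at that cost. We use their division into rounds. Blocks with a random reporting position appear in [XZH23, HXZW25]. Tirthapura and Woodruff [TW11] gave a message-optimal sampler. Our upper bounds for $k\gtrsim\lambda/\epsilon^2$ are just this sampler combined with the sample sizes of [FT]. The matching lower bounds are new. Recent work treats adaptive streams [CSS25], and treats norms and heavy hitters up to polylogarithmic factors [HXZW25, WXZ26].

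**Lower bound techniques.** Our hard instance repeats the hide-and-seek problem of Shamir [Sha14] in phases, as [HYZ12] repeat a one-bit problem. Static interactive lower bounds of this type are due to Braverman et al. [BGM+16]. In the monitoring model we must also account for what the center learns from silent sites. The reduction to Copeland uses McGarvey's gadgets [McG53], and the idea of Alon [Alo02] that every tournament can be realized with margins of order $1/\sqrt m$.

## 2 Preliminaries

### 2.1 Elections and Voting Rules

Under **Approval**, a ballot is a set of candidates, and the most approved candidates win. Under **$t$-Approval** the sets have size $t\le m/2$, and **Plurality** is the case $t=1$.

For the other rules a ballot is a ranking. The *margin* of $a$ over $b$ is the number of voters preferring $a$ minus the number preferring $b$, and $a$ *beats* $b$ if it is positive.

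- **Borda** gives $m-j$ points for position $j$.
- **Copeland** gives one point for each candidate beaten.
- **Cup** plays pairwise contests along a fixed balanced binary tree.
- **Condorcet** selects a candidate who beats all others. If there is none, every candidate wins.
- **Plurality with run-off** holds a pairwise contest between the two candidates with the most first places.
- **Bucklin** finds the least $j$ such that a strict majority ranks some candidate among the top $j$, and selects such a candidate.

Ties are broken in favor of the declared candidate.

### 2.2 The Model of Computation

The stream and its assignment to sites are fixed in advance. Each site has a two-way channel to the center. Communication is instantaneous, and there are no clocks. A party sends a message only in reaction to a voter or to another message. The center's answer is determined by its coins and its message history.

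At every fixed time, the answer must be an $\epsilon$-winner with probability at least $0.9$. Cost is the expected number of messages or words, in the worst case over streams of at most $n$ voters. A message costs at least one word and may be longer. When we discuss a fixed time, $n$ denotes the number of voters so far.

### 2.3 Useful Results from Probability Theory

We use two results of Hoeffding [Hoe63].

1. A sum of independent mean-zero variables with ranges of lengths $R_i$ reaches absolute value $x$ with probability at most $2\exp(-2x^2/\sum R_i^2)$.
2. The expectation of a continuous convex function of a sample sum is no larger without replacement than with replacement.

The next lemma replaces a union bound over all coordinates. A similar use of convexity appears in the analysis of $t$-Approval in [FT].

**Lemma 1.** *Let $S$ be a sum of independent mean-zero random vectors, each of $\ell_\infty$-norm at most $B$. Suppose that the variances $V_c$ of the coordinates of $S$ satisfy $V_c\le V$ and $\sum_cV_c\le\tau V$, where $\tau\ge1$. If $\log2\tau\le\delta\le V/B^2$, then $\Pr[\|S\|_\infty\ge8\sqrt{V\delta}]\le0.005$.*

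*Proof.* Put $\theta=\sqrt{\delta/V}\le1/B$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $\mathbb Ee^{\pm\theta S_c}\le e^{\delta V_c/V}$. By convexity,
$$\sum_c\mathbb E[\cosh(\theta S_c)-1]\le\sum_c\frac{V_c}{V}(e^\delta-1)\le\tau e^\delta\le e^{2\delta}/2 .$$
If $\|S\|_\infty\ge8\sqrt{V\delta}$, then one of these nonnegative summands is at least $\cosh(8\delta)-1\ge e^{8\delta}/3$. Markov's inequality gives probability at most $1.5e^{-6\delta}<0.005$. ∎

By Hoeffding's second result, the lemma also applies to samples drawn without replacement.

## 3 Algorithmic Techniques

Let $\phi$ map ballots to $[0,1]^D$, and let $\bar\phi$ be its average over the voters so far. The *weight* of a set $I$ of coordinates is $\max_v\sum_{c\in I}\phi_c(v)$, where $v$ ranges over all ballots.

For $1\le\tau\le D$, an *$(\eta,\tau)$-estimator* maintains a vector $p$ at the center with the following guarantee. For every fixed time and every fixed $I$ of weight at most $\tau$,
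$$\Pr\big[\,|p_c-\bar\phi_c|\le\eta\ \text{ for all }c\in I\,\big]\ge0.99 .$$
In addition, the center either knows the whole election or knows that $\eta n\ge1$.

Let $b$ be the number of bits in a ballot, and put
$$d'=\min\{k,\log4\tau\},\qquad s=\lceil64\eta^{-2}\log4\tau\rceil,\qquad N=\sqrt{kd'}/\eta,\qquad L=\log4D.$$
We use sampling when $k\ge s$, and blocks otherwise.

### 3.1 Protocols Based on Sampling

The protocol of [TW11, Theorem 2] maintains a uniform sample, without replacement, of $\min\{s,n\}$ items. It uses $O(k\log n/\log(1+k/s))$ messages in expectation, each consisting of at most one item and $O(1)$ words. An item can enter the sample only when it arrives.

**Lemma 2.** *For $k\ge s$ there is an $(\eta,\tau)$-estimator that uses $O(k\log n/\log(1+k/s))$ messages, and this many words plus $O(sb)$.*

*Proof.* Run the sampler on pointers to the ballots, and fetch a ballot when it enters the sample. The $i$th ballot enters with probability $\min\{1,s/i\}$, so the expected number of fetches is $O(s\log n)$. This is within the message bound because $k\ge s$. The fetched ballots take $O(sb\log n)$ bits, which adds $O(sb)$ words.

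While the sample has fewer than $s$ ballots, it is the whole election. Afterwards, let $p$ be the sample average. Apply Lemma 1 with $B=1$, $V=s$ and $\delta=\log4\tau$. The error is at most $8\sqrt{\delta/s}\le\eta$. ∎

### 3.2 Protocols Based on Blocks

Assume $k<s$, so that $k=O(N)$. The idea is to separate latency from precision. The most recent ballots at a site are represented by one random ballot, sent immediately. Older ballots are described more precisely, but this description travels in batches.

**Rounds.** Each site reports whenever its number of voters reaches a power of two. Let $\bar n$ be the largest power of two not exceeding the sum of the latest reports. Then $\bar n\le n<4\bar n$. Whenever $\bar n$ changes, the center announces a new round to all sites, which applies from the next voter on.

There are $O(\log n)$ rounds, each with at most $4\bar n$ voters. Their boundaries depend only on the stream, and maintaining them costs $O(k\log n)$ words. In each round put
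$$\beta=\frac{\eta\bar n}{100\sqrt{kd'}},\qquad B=\lfloor\beta\rfloor,\qquad G=\frac{\eta\bar n}{100\sqrt{kL}}.$$
If $\beta<1$, the sites forward all ballots of the round. There are $O(N)$ of them.

**Blocks.** Otherwise, each site divides the ballots it receives in the round into consecutive blocks of size $B$. A complete block is *closed*. The last, incomplete block is *open*, and it stays open if the round ends.

At the start of a block, the site picks a uniformly random position in it. When the ballot $v$ in that position arrives, the site sends it. The center estimates the sum of $\phi$ over an open block by $B\phi(v)$ if it has received such a ballot, and by $0$ otherwise.

When a block closes, the site sends one message produced by an *encoder*. From these messages the center estimates the sum of $\phi$ over the closed blocks of the round. An encoder is *admissible* if, at every time and in every coordinate, the error over all sites is a sum of independent mean-zero variables whose squared ranges total at most $2kG^2$. Different rounds use independent coins.

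**Lemma 3.** *Given an admissible encoder that uses $z$ bits per round in expectation, there is an $(\eta,\tau)$-estimator with $O(N\log n)$ messages and $O(N\log n+Nb+z)$ words.*

*Proof.* A round has at most $k+4\bar n/B=O(N)$ blocks, and each block causes at most two messages. Apart from $O(1)$ words per message, $O((Nb+z)\log n)$ bits are sent in total. This gives the stated costs.

Append to $\phi$ a coordinate that is always $1$, and add it to $I$. The weight of $I$ is now at most $2\tau$. Below, $\bar n$, $\beta$ and $G$ refer to the current round. Their values in earlier rounds decrease geometrically.

Consider an open block that contains $v_1,\dots,v_j$. Its estimate is unbiased, and its error has $\ell_\infty$-norm at most $\beta$. The variance in coordinate $c$ is at most $B\sum_{i\le j}\phi_c(v_i)$. This is at most $B^2$, and its sum over $c\in I$ is at most $2\tau B^2$. There is at most one open block for each site and round. We bound their total error in two cases.

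- If $d'=\log4\tau$, apply Lemma 1 with $V=2k\beta^2$, weight $2\tau$ and $\delta=d'$. With probability at least $0.995$, the error on $I$ is at most $12\sqrt{kd'}\beta=0.12\eta\bar n$.
- If $d'=k$, the error is always at most $2k\beta=0.02\eta\bar n$.

For the closed blocks of all rounds, the squared ranges total at most $3kG^2$. By Hoeffding's inequality, the error in any one coordinate reaches $0.1\eta\bar n=10\sqrt{kL}\,G$ with probability at most $2e^{-66L}$. A union bound over the coordinates gives failure probability below $0.005$.

So all sums on $I$, including the number of voters, are estimated within $0.22\eta n$. Dividing by the estimated number of voters gives error at most $0.44\eta/(1-0.22\eta)\le\eta$. Finally, if $\beta<1$ the center knows the election, and otherwise $\eta n\ge100$. ∎

### 3.3 Encoding the Closed Blocks

The constant coordinate needs no encoding, since the center knows the number of closed blocks. We use three encoders for the other coordinates.

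**Rounding.** At the start of the round, each site draws independent uniform values $\xi_c\in[0,1)$. Let $x$ be the sum of $\phi$ over its closed blocks. The site sends the name $c$ once for each unit increase of $\lfloor x_c/G+\xi_c\rfloor$.

The estimate $G\lfloor x_c/G+\xi_c\rfloor$ is unbiased and has range $G$, so this encoder is admissible. If the set of all coordinates has weight $w$, the expected number of names in a round is at most $4\bar nw/G$. Hence
$$z=O\big(w\sqrt k\,L^{3/2}/\eta\big).\tag{1}$$

**Resampling.** For each closed block, the site sends $\nu=\lceil4\bar nB/(kG^2)\rceil$ independent uniform ballots from the block, each counted with weight $B/\nu$. The squared ranges total at most $(4\bar n/B)\cdot B^2/\nu\le kG^2$. The number of ballots sent in a round is $O(N+L/\eta^2)$, which is $O(L/\eta^2)$ because $k<s$. Hence
$$z=O(bL/\eta^2).\tag{2}$$

**Mixing.** This encoder is for rankings, with $D\le m^2$. Put $g=\lceil\sqrt m\rceil$. After every $g$ closed blocks, the site sends the increments of all the values $\lfloor x_c/G+\xi_c\rfloor$. Each block closed since the last such update is represented by $\nu=\lceil gB^2/G^2\rceil$ independent uniform ballots of weight $B/\nu$.

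The squared ranges at one site total at most $G^2+gB^2/\nu\le2G^2$. Since $B/G\le\sqrt L$, each increment takes $O(\log m)$ bits and $\nu=\tilde O(\sqrt m)$. A block therefore costs $\tilde O(m^2/g+\nu m)=\tilde O(m^{3/2})$ bits on average, and
$$z=\tilde O\big(m^{3/2}\sqrt k/\eta\big).\tag{3}$$

## 4 Communication-efficient Protocols

We now prove the upper bounds of Theorems 1 and 2. Set $\eta=\epsilon/20$. In every application, $\tau$ is chosen so that $d'=\Theta(d)$, where $d=1$ for Plurality. Changing $\epsilon$ or $d$ by a constant factor changes $\Phi(d)$ by a constant factor. Lemmas 2 and 3 therefore both give $O(\Phi(d)\log n)$ messages.

Under Lemma 2 we have $s=\tilde O(\Psi)$, and under Lemma 3 we have $N=\tilde O(\Psi)$. So the terms $sb$ and $Nb$ are always $\tilde O(W)$. It remains to choose $\phi$, to bound $z$, and to extract a winner.

If the center knows the election, it declares a true winner. Otherwise $\eta n\ge1$, and the integer $q=\lfloor2\eta n\rfloor+1$ satisfies $2\eta n<q\le3\eta n$. In particular, we may add $3q$ voters. A *mirror pair* for $c$ is a pair of voters who rank $c$ first and rank the other candidates in opposite orders. In the correctness arguments we assume that the estimates are accurate.

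### 4.1 Approval-based Rules and Scoring Rules

**Approval and $t$-Approval.** Let $\phi$ be the indicator vector of the ballot, with $\tau=m$ or $\tau=t$ respectively. Declare a candidate $c$ maximizing $p_c$. It trails every other candidate by at most $2\eta n$.

For Approval, add $q$ voters who approve only $c$. For $t$-Approval, add $q$ pairs of voters whose ballots intersect exactly in $c$, which is possible since $2t\le m$. In both cases $c$ becomes a winner, and (1) gives $z=\tilde O(W)$.

**Borda.** Let $\phi_c$ be the score given to $c$, divided by $m-1$, and let $\tau=m$. Declare a candidate $c$ maximizing $p_c$. A mirror pair adds $2$ to the normalized score of $c$ and less than $1$ to every other, so $q$ pairs suffice. Again (1) gives $z=\tilde O(W)$.

**Plurality.** Use the protocol for $t=1$. A ballot takes one word, so the terms $sb$ and $Nb$ are absorbed. This proves the upper bound of Theorem 1 when $k\ge s$. By (1), it also proves it when $m\le100/\eta^2$.

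In the remaining case, the center picks a universal hash function from the candidates to $D=\lceil100/\eta^2\rceil$ buckets and sends it to the sites. We estimate the bucket frequencies with $\tau=1$, so that $z=O(N\log^{3/2}(1/\epsilon))$. Independently, we maintain a uniform sample of $\lceil1/\eta\rceil$ ballots, at a cost of $O((k+1/\eta)\log n)=O(N\log n)$ words.

The center takes the bucket with the largest estimate. It declares the candidate of a random sampled ballot in that bucket, or an arbitrary candidate if there is no such ballot.

Let $f_a$ be the score of candidate $a$. The sum of $f_af_{a'}$ over ordered pairs of distinct colliding candidates has expectation at most $n^2/D$. With probability at least $0.99$ it is at most $\eta^2n^2$. Let $F$ be the total score in the chosen bucket, and let $f^*$ be the largest score in it. Then
$$F(F-f^*)\le\eta^2n^2,\qquad\max_af_a\le F+2\eta n.$$

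If $F\le10\eta n$, every candidate is an $\epsilon$-winner. Otherwise $F-f^*\le\eta n/10$ and $f^*\ge0.99F$. The sample misses the bucket with probability at most $e^{-10}$. If it hits the bucket, the chosen ballot is uniform in the bucket, so with probability at least $0.99$ it names the candidate of score $f^*$. That candidate trails by at most $2.1\eta n$.

The total failure probability is below $0.1$. This completes the upper bound of Theorem 1.

### 4.2 Tournament-Based Rules

Let $\phi_{aa'}$ indicate that $a$ is ranked above $a'$, and take $\tau=D=m(m-1)$. The better of (2) and (3) gives $z=\tilde O(W)$.

**Copeland.** Declare a candidate $c$ maximizing
$$\hat S(c)=|\{a:p_{ca}\ge1/2-\eta\}|.$$
The true score of every candidate $c'$ is at most $\hat S(c')$. The margin of $c$ over each candidate counted by $\hat S(c)$ is at least $-4\eta n$. After adding $q$ mirror pairs, $c$ has score at least $\hat S(c)$, and no other score has increased.

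**Cup and Condorcet.** Play the cup, letting $a$ advance against $a'$ when $p_{aa'}\ge p_{a'a}$, and declare its winner $c$. For Condorcet, any fixed tree may be used.

Each advancing candidate has true margin at least $-2\eta n$ in its contest. The $m-1$ contests form a tree on the candidates, so some ranking agrees with all their outcomes. Adding $q$ voters with this ranking makes all these outcomes true. Then $c$ wins the cup. Moreover, every other candidate is beaten by someone, so $c$ also wins under Condorcet.

### 4.3 Round-based Rules

**Plurality with run-off.** Run two independent estimators with $\tau=1$: one for first places, and one for the pairwise map of Section 4.2. Their encoders use $\tilde O(W)$ bits per round.

The first estimator selects the two apparent leaders $c_1,c_2$. By independence, we may apply the guarantee of the second to $I=\{c_1c_2,\,c_2c_1\}$, which has weight $1$. Declare the apparent winner of this pair, say $c_1$. Adding $2q$ voters who rank $c_1$ first and $q$ voters who rank $c_2$ first puts both in the run-off, and $c_1$ wins it.

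**Bucklin.** Let $\phi_{c,j}$ indicate that $c$ is among the top $j$, and take $\tau=m^2$.

To encode the closed blocks, let $J=\lceil\log m\rceil+1$. Apply the rounding encoder, with grid $G/\sqrt J$, to the indicators that $c$ lies in a given dyadic interval of positions. These indicators have total weight $mJ$. Each prefix is a disjoint union of at most $J$ dyadic intervals, whose rounding errors are independent. So the encoder is admissible, and $z=\tilde O(m\sqrt k/\eta)=\tilde O(W)$.

The center finds the least $j$ with $\max_cp_{c,j}\ge1/2-\eta$, and declares a maximizer $c$. By averaging, $j\le\lceil m/2\rceil$. No candidate has a majority at a level below $j$.

In a mirror pair for $c$, the two positions of any other candidate sum to $m+2$. At most one of them is below $j$. After adding $q$ mirror pairs, therefore, no other candidate has a majority below level $j$. The support of $c$ at level $j$ is at least $(1/2-2\eta)n+2q>(n+2q)/2$. Hence $c$ wins.

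This completes the upper bounds of Theorem 2.

## 5 Lower Bounds

All our lower bounds come from one problem, which we call **Bias**$(r,\alpha)$. Its items are vectors in $\{\pm1\}^r$, and $S$ denotes their sum so far. A *label* is a pair $h=(c,\sigma)\in[r]\times\{\pm1\}$. The stream *singles out* $h$ if
$$\sigma S_c\ge4\alpha n\qquad\text{and}\qquad|S_{c'}|\le\alpha n\ \text{ for all }c'\ne c.$$
At any such time, the center must declare $h$ with probability at least $0.9$.

We allow each item to be delivered to its site as a fixed sequence of $\mathrm{poly}(n)$ ballots. The proofs below do not depend on how an item is delivered.

**Theorem 4.** *Let $\alpha\le1/300$, $\ell=\ln(200r)$ and $n\ge(k/\alpha)^{C'}$, for a sufficiently large absolute constant $C'$. Let words have $O(\log n)$ bits.*

1. *Every protocol for Bias$(r,\alpha)$ uses $\Omega\Big(k\log n\big/\log\big(1+\alpha\sqrt{k/\min\{k,\ell\}}\big)\Big)$ messages.*
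2. *If $k\ge10^5\ell$, every protocol uses $\Omega\big(r\min\{\alpha^{-1}\sqrt{k/\ell},\ \alpha^{-2}\}\big)$ words, even if it only has to declare the sign $\sigma$.*

### 5.1 The Hard Stream

Choose $q$ with $8\cdot10^4\ell\le q\le\min\{k,\ell/\alpha^2\}$, and put
$$\rho=q/k,\qquad\gamma=70\sqrt{\ell/q}\le1/4,\qquad\Delta=2\sqrt{q\ell}.$$
The stream begins with $\lceil\Delta/\alpha\rceil$ pairs of opposite items and continues in phases. A phase that starts with $n_0$ items and $S=0$ uses $B=\lfloor\alpha n_0/\Delta\rfloor\ge\alpha n_0/(2\Delta)$.

Independently for each site $j$, draw a vector $X_j\in\{\pm1\}^r$, and call the site *early* with probability $\rho$. The phase has three steps.

1. In order of index, each early site $j$ receives $B$ copies of $X_j$. The end of this step is the *test*.
2. Each remaining site $j$ receives $B$ copies of $X_j$.
3. Each site $j$ receives $B$ copies of $-X_j$, which restores $S=0$.

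Under the law $P_0$, the $X_j$ are uniform. Under $P_{c,\theta}$, they have density $1+\theta x_c$ with respect to the uniform law. For $h=(c,\sigma)$, write $P_h=P_{c,\sigma\gamma}$.

**Lemma 4.** *Under $P_h$, the center answers correctly at the test with probability at least $0.88$.*

*Proof.* By the Chernoff bound, the number of early sites lies in $[q/2,2q]$ with probability at least $0.99$. Condition on such a set of early sites. Each coordinate of the sum of their vectors deviates from its mean by more than $\Delta$ with probability at most $2e^{-\ell}=1/(100r)$.

Suppose that no coordinate deviates this much. Then $n_0\le n\le n_0+2qB\le2n_0$. For $c'\ne c$ we have $|S_{c'}|\le\Delta B\le\alpha n$, while
$$\sigma S_c\ge(\gamma q/2-\Delta)B\ge16\Delta B\ge4\alpha n.$$
So $h$ is singled out with probability at least $0.98$. ∎

Let $\omega$ consist of all the protocol's coins and the stream before the phase. Put $Y_j=X_j$ for early sites and $Y_j=0$ for the others.

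Given $\omega$, a *view* is a partition of the possible values of $Y=(Y_1,\dots,Y_k)$ into product sets $A=A_1\times\dots\times A_k$, on each of which the answer at the test is constant. For such a set put $a_{jc}=\mathbb E_0[Y_{jc}\mid Y_j\in A_j]$. By independence,
$$P_{c,\theta}(A)=P_0(A)\prod_j(1+\theta a_{jc}).\tag{4}$$

### 5.2 The Number of Messages

*Proof of Theorem 4(1).* Bias$(r',\alpha)$ reduces to Bias$(r,\alpha)$ for $r'\le r$. Deliver each item twice, with the extra coordinates set first to $+1$ and then to $-1$.

If $k<10^6$, the claimed bound is $O(\alpha^{-1}\log n)$. Take $r'=1$, and let a single site receive a stream that singles out the two labels alternately. This can be done $\Omega(\alpha^{-1}\log n)$ times. Each alternation changes the answer with probability at least $0.8$, and a change requires a message.

For $k\ge10^6$, decrease $r$ if necessary to the largest value with $10^5\ell\le k$. This changes the claimed bound only by a constant factor. Take $q=\min\{k,\ell/\alpha^2\}$, and draw each phase from $P_h$ for a fresh uniform label $h$.

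Put $x=\alpha\sqrt{k/\ell}$. A phase multiplies the length of the stream by at most
$$1+\alpha k/\sqrt{q\ell}=1+\max\{x,x^2\}\le(1+x)^2.$$
Hence there are $\Omega(\log n/\log(1+x))$ phases. We show that each costs $\Omega(k)$ messages.

*The view.* Fix $\omega$ and $h=(c,\sigma)$. Call a site *touched* once it sends or receives a message in the phase. Let $\pi_j$ be the probability that site $j$ is touched by the end of the phase.

Let $\mathcal S_j$ be the set of vectors $v$ such that site $j$, on receiving $B$ copies of $v$ and no message, sends a message. There are no clocks, so this set does not depend on when the copies arrive. Every site receives its copies of $X_j$ in step 1 or step 2. Thus $P_h[X_j\in\mathcal S_j]\le\pi_j$.

Define $A_j=\{Y_j\}$ if site $j$ is touched before the test. Otherwise let $A_j$ be the complement of $\mathcal S_j$ in $\{\pm1\}^r\cup\{0\}$. By induction on time, all inputs in $\prod_jA_j$ produce the same messages up to the test. So these sets form a view.

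*Silent sites.* Put $y=P_0[Y_j\in\mathcal S_j]$. The density of $X_j$ under $P_h$ is at least $3/4$, so $y\le\frac43\rho\pi_j$. Since $\mathbb E_0Y_{jc}=0$, a site that is untouched at the test satisfies
$$a_{jc}^2\le|a_{jc}|\le\min\{1,\,y/(1-y)\}\le2y\le3\rho\pi_j.$$

*Touched sites.* For a site touched before the test, $a_{jc}^2$ is the indicator that it is early. Let $E_j$ be the event that the center contacts site $j$ before the test in the execution where $Y_j$ is replaced by $0$. This event is independent of $Y_j$.

The real and the modified executions agree until site $j$ is first touched. Hence $E_j$ implies that site $j$ is touched. Conversely, being touched before the test implies $Y_j\in\mathcal S_j$ or $E_j$. So the probability that site $j$ is early and touched before the test is at most
$$\rho P_h[X_j\in\mathcal S_j]+\rho P_h[E_j]\le2\rho\pi_j.$$
Combining the two cases gives
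$$\mathbb E_h\sum_ja_{jc}^2\le5\rho\sum_j\pi_j.\tag{5}$$

*Information.* Let $\mathrm{KL}$ denote relative entropy, in nats, between laws of the view. Put $z_j=\sigma\gamma a_{jc}$, so that $|z_j|\le1/4$. By (4) and the nonnegativity of relative entropy,
$$\mathrm{KL}(P_h\|P_0)\le\mathrm{KL}(P_h\|P_0)+\mathrm{KL}(P_h\|P_{c,2\sigma\gamma})=\mathbb E_h\sum_j\ln\frac{(1+z_j)^2}{1+2z_j}\le2\,\mathbb E_h\sum_jz_j^2.$$
By (5), this is at most $10\gamma^2\rho\sum_j\pi_j=O(\ell/k)\sum_j\pi_j$.

Now average over $\omega$ and $h$. The answer equals $h$ with probability at least $0.88$ when the phase is drawn from $P_h$. When it is drawn from $P_0$, this probability is at most $1/(2r)$. The data processing inequality gives
$$\mathbb E\,\mathrm{KL}(P_h\|P_0)\ge0.88\ln(2r)-0.37\ge\ell/32.$$
Therefore $\mathbb E\sum_j\pi_j=\Omega(k)$. Each message touches only one site, so the phase costs $\Omega(k)$ messages. ∎

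### 5.3 The Number of Words

*Proof of Theorem 4(2).* Send items to only $k'=\min\{k,\lfloor\ell/\alpha^2\rfloor\}$ sites, and use the construction with $k'$ in place of $k$ and with $q=k'$. All these sites are early. Draw every phase from $P_0$. With $x=\alpha\sqrt{k'/\ell}\le1$, there are $\Omega(x^{-1}\log n)$ phases.

Let $\Pi$ be the list of messages in step 1 of a phase, with their endpoints and time stamps. A site's behavior depends only on its own input and messages. Hence, given $\omega$, the level sets of $\Pi$ form a view.

Fix a coordinate $c$. Apply Lemma 4 to the streams that have the same past, but whose current phase is drawn from $P_{c,\gamma}$ or from $P_{c,-\gamma}$. The two laws of $(\omega,\Pi)$ are at total variation distance at least $0.76$. So their Bhattacharyya coefficient is at most $\sqrt{1-0.76^2}<2/3$. By (4), this coefficient equals
$$\mathbb E_0\prod_j\sqrt{1-\gamma^2a_{jc}^2}\ \ge\ 1-\gamma^2\,\mathbb E_0\sum_ja_{jc}^2 .$$
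Summing over $c$ gives $\mathbb E_0\sum_{j,c}a_{jc}^2\ge r/(3\gamma^2)$.

Subadditivity of entropy and Pinsker's inequality give $\sum_ca_{jc}^2\le2\ln(1/P_0(A_j))$. This is Chang's inequality; see [IMR14]. Summing over $j$ and taking expectations, we obtain
$$H(\Pi\mid\omega)\ge r/(6\gamma^2)>2\quad\text{nats}.$$

On the other hand, $\Pi$ has a prefix-free encoding with $O(\log n)$ bits per communicated word and one stop bit. So each phase uses $\Omega(r/(\gamma^2\log n))$ words in expectation. The total is $\Omega(r/(\gamma^2x))=\Omega(r\alpha^{-1}\sqrt{k'/\ell})$. ∎

**Remark 1.** Estimating the numbers of $+1$'s and of $-1$'s within relative error $\epsilon$ solves Bias$(1,\epsilon)$. A median of constantly many copies supplies the required success probability. Hence tracking a count requires $\Omega(\Phi(1)\log n)$ messages.

The introduction of [JSTW19] states an upper bound of $O((k/\log k+\epsilon^{-2})\log n)$ for counting. At $k=\epsilon^{-2}\log(1/\epsilon)$, our lower bound exceeds this by a factor of order $\log(1/\epsilon)/\log\log(1/\epsilon)$. So that expression cannot hold there in the model of Section 2.2. Their bound for the underlying sampler, $O(k\log(n/s)/\log(1+k/s))$, agrees with ours at $s=\Theta(\epsilon^{-2})$.

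### 5.4 Reductions to the Voting Rules

Set $\alpha=4\epsilon$, and identify the $2r$ labels with candidates. For an item $x$, let $T(x)=\{(c,x_c):c\in[r]\}$. Let $f_h$ be the number of items whose set contains $h$. If $n$ items single out $h$, then
$$f_h\ge(1/2+2\alpha)n,\qquad f_{h'}\le(1/2+\alpha/2)n\quad\text{for all labels }h'\ne h.$$
For each rule, we replace every item by $O(1/\epsilon)$ ballots so that $h$ is the only $\epsilon$-winner. This changes $\log n$ only by a constant factor.

**Plurality, $t$-Approval and Approval.** Take $r=1$, $r=t$ and $r=\lfloor m/2\rfloor$ respectively, and use the ballot $T(x)$. The lead of $h$ exceeds $\epsilon n$.

**Plurality with run-off, and Bucklin with $m=2$.** Take $r=1$, and rank the member of $T(x)$ first. Then $h$ keeps a strict majority of the first places after any $\epsilon n$ additions.

**Borda, Copeland, Cup and Condorcet.** Take $r=\lfloor m/2\rfloor$, and use two ballots. Both rank $T(x)$ above the other labels, and put a leftover candidate last. The second ballot reverses the order within each of the two halves.

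The margin of $h$ over another label $h'$ is $2(f_h-f_{h'})\ge3\alpha n$. So $h$ still beats everyone after $2\epsilon n$ additions. Its Borda lead is $2r(f_h-f_{h'})\ge3r\alpha n$, and the additions change this by at most $2\epsilon n(m-1)\le4r\epsilon n$.

**Bucklin with $m\ge3$.** Take $r=\lfloor m/3\rfloor$ and $g=\lceil1/(2\alpha)\rceil$. Use $g$ ballots with $T(x)$ in the top $r$ positions, and one ballot with $r$ fixed non-label candidates there.

At level $r$, the support of $h$ is at least $gn/2+n$, and that of any other candidate is at most $gn/2+0.3n$. Half of the electorate is $gn/2+n/2$. At most $\epsilon(g+1)n\le n/4$ voters may be added. After any such addition, $h$ has a majority at level $r$, and no other candidate has one at any level up to $r$.

In each case $\ell=\Theta(\lambda)$, with $\lambda=1$ for Plurality. Theorem 4(1) now gives the lower bounds of Theorems 1 and 2. Theorem 4(2) gives Theorem 3 for all its rules except Copeland, and for Copeland when $m<9$.

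### 5.5 A Stronger Reduction for Copeland

Let $m\ge9$. We now hide the biased coordinate among pairs of candidates. For a distribution over rankings, the margin of $a$ over $a'$ means $\Pr[a\succ a']-\Pr[a'\succ a]$.

**Parameters.** Let $U$ be a set of candidates whose size is the largest power of $3$ not exceeding $m/3$. Let $g$ be the largest odd integer not exceeding $\min\{|U|/2,\ 10^{-8}\epsilon^{-2}\}$, and let $J=\lfloor|U|/(2g)\rfloor$. Let $K$ be a set of $Jg$ further candidates, and let $Z$ contain the rest. Thus $|K|\le|U|/2$ and $|Z|\ge|U|$.

An item consists of $J$ sign matrices of size $g\times g$, so $r=Jg^2=\Omega(mg)$. Each column is assigned a candidate in $K$. Each row, together with each sign $\sigma$, is assigned a candidate $u\in U$. This candidate holds the vector $x_u$ equal to $\sigma$ times the row. Labels thus correspond to pairs $(u,w)$ of a row candidate and a column candidate of the same matrix.

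For uniform $z\in\{\pm1\}^g$, put $\kappa=\mathbb E|z_1+\dots+z_g|/g$. Hölder's inequality and the fourth moment give $\kappa\ge1/\sqrt{3g}$. Set $\alpha=12\epsilon/\kappa\le1/300$.

**A gadget.** Let $P_1,Q_1,P_2,Q_2,\dots$ be disjoint sets of candidates, and let $R$ contain the others. Consider the uniform distribution on the two rankings
$$P_1\,Q_1\,P_2\,Q_2\cdots R\qquad\text{and}\qquad\overleftarrow R\cdots\overleftarrow{P_2}\,\overleftarrow{Q_2}\,\overleftarrow{P_1}\,\overleftarrow{Q_1},$$
where an arrow reverses the order within a set. It has margin $1$ on each $P_i\times Q_i$ and margin $0$ on all other pairs of candidates.

**The ballots.** For each item, mix the following four distributions with equal weights.

1. Draw $z\in\{\pm1\}^g$ uniformly, and put $y_u=\operatorname{sign}\langle x_u,z\rangle$. In each matrix, split the row candidates by $y_u$ into $U^\pm$, and the column candidates by $z$ into $K^\pm$. With probability $1/2$, apply the gadget to all the pairs $(U^+,K^+)$ and $(U^-,K^-)$. Otherwise apply it to all the pairs $(K^-,U^+)$ and $(K^+,U^-)$. By symmetry among the columns, the margin on a label $(u,w)$ is $\mathbb E[y_uz_w]/2=\kappa x_{u,w}/2$. All other margins are $0$.
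2. Identify $U$ with the ternary strings of a fixed length. Order it lexicographically, using a random one of the three cyclic orders of the digits. With equal probability, place it above the other candidates, or below them with their order reversed. Inside $U$ the margins are $\pm1/3$, and each candidate beats exactly half of the others. All other margins are $0$.
3. Apply the gadget to $(U,Z)$ or to $(Z,K)$, each with probability $1/2$.
4. With probability $5\kappa\alpha/4$, apply the gadget to $(K,U)$. Otherwise use a random one of two opposite rankings.

By Hoeffding's inequality and a union bound, some multiset of $O(\epsilon^{-2}\log m)$ rankings has all its normalized margins within $\epsilon$ of those of the mixture. Replace each item by such a multiset, using the same size for all items. This size is $\mathrm{poly}(k/\epsilon)$, since $k\ge C\log m$.

**The winner.** Suppose that the stream singles out the label $(u,w)$. Averaged over the stream, the mixtures have the following margins.

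- The margin of $u$ over $w$ is at least $\frac\kappa8(4\alpha-2.5\alpha)=2.25\epsilon$.
- On every other pair in $U\times K$, it is at most $-2.25\epsilon$.
- Inside $U$, on $U\times Z$ and on $Z\times K$, it has absolute value at least $1/12$.

None of these signs is changed by passing to the multisets and then adding an $\epsilon$-fraction of voters. Thus $u$ has score $(|U|-1)/2+|Z|+1$, and every other member of $U$ has one point less. Members of $Z$ score at most $|Z|+|K|-1$, and members of $K$ score at most $|U|+|K|-1$. Both are less than the score of $u$. So $u$ is the only $\epsilon$-winner, and it determines the sign $\sigma$.

We have $\alpha=O(\epsilon\sqrt g)$ and $\ell=O(\log m)$. Theorem 4(2) gives a lower bound of
$$\Omega\Big(m\min\big\{\epsilon^{-1}\sqrt{kg/\ell},\ \epsilon^{-2}\big\}\Big)$$
words. Since $g=\Theta(\min\{m,\epsilon^{-2}\})$ and $k\ge\ell$, this is $\Omega(W/\sqrt{\log m})$. The proof of Theorem 3 is complete. ∎

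## 6 Discussion and Outlook

We have determined the number of messages for all nine rules, and the number of words whenever $n$ is large enough to absorb the additive terms. The gaps that remain concern those terms.

**Plurality with few voters.** We have not proved the bound of $O(\Phi(1)\log n)$ words when $k=O(\epsilon^{-2})$ and $\log n<\log^{3/2}\min\{m,1/\epsilon\}$. In that range our bounds differ by a factor of at most $O(\sqrt{\log\min\{m,1/\epsilon\}})$, and we do not know whether this factor can be removed.

**Rules that inspect few pairs.** For Cup, Condorcet and Plurality with run-off, our protocols estimate all pairwise margins, although only some of them are used. We do not claim that $W$ is optimal for these rules. When $m$ is large, the checkpoint protocols of [FT] can have a smaller additive term, at the price of more messages. The best trade-off is open.

**Few sites.** Theorem 3 needs some assumption on $k$, since a single site can compute the winner itself. We have not determined the additive term for $k<C\log m$.
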